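\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\proofend}{\hfill $\blacksquare$ \medskip}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\numberwithin{equation}{section}

\title{The Benincasa--Dowker conjecture in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the mean causal set d'Alembertian converges to $\Box-R/2$ on every smooth globally hyperbolic spacetime of dimension three, and that the mean action of a region with spacelike faces has the conjectured limit. Caustics and cut loci may be arbitrary.
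\end{abstract}

\section{Introduction}

The causal set d'Alembertian was introduced by R.~Sorkin \cite{Sorkin} in dimension two, by D.~Benincasa and F.~Dowker \cite{BD} in dimension four, and by F.~Dowker and L.~Glaser \cite{DG} in dimension three. Let $(M,g)$ be a smooth globally hyperbolic spacetime of signature $(-,+,+)$, with volume element $dx$, wave operator $\Box$ and scalar curvature $R$. Put
$$
V(x,y)=\vol\big(J^+(y)\cap J^-(x)\big),
$$
where $J^\pm$ denote the causal future and past. Put $K(0)=0$ and
\begin{equation}
K(t)=\Big(1-\frac{27}{8}t+\frac98t^2\Big)e^{-t}\ \mbox{ for } t>0,\qquad
\beta=\frac1{\Gamma(5/3)}\Big(\frac{\pi}{3\sqrt2}\Big)^{2/3}.
\end{equation}
For $\rho>0$, define
\begin{equation}
B_\rho u(x)=\beta\rho^{2/3}\Big(-u(x)+\rho\int_M K\big(\rho V(x,y)\big)u(y)\,dy\Big).
\end{equation}
This is the mean of the discrete operator of \cite{DG} over a Poisson process of intensity $\rho$. The mean Benincasa--Dowker--Glaser action of a causally convex region $\Omega$ is, in Planck units,
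\begin{equation}
S_\rho(\Omega)=\beta\rho^{2/3}\Big(\vol\Omega-\rho\int_\Omega\int_\Omega K\big(\rho V(x,y)\big)\,dy\,dx\Big).
\end{equation}
As $\rho\to+\infty$, the operator $B_\rho$ is expected to tend to $\Box-R/2$. The Benincasa--Dowker conjecture \cite{Benincasa, Dowker, DLL} asserts that $S_\rho(\Omega)$ tends to the Einstein--Hilbert action plus a term carried by the corner of $\Omega$.

The kernel $K(\rho V)$ does not concentrate on the diagonal, because $V(x,\cdot)$ vanishes on all of $\partial J^-(x)$. A layer of thickness about $\rho^{-2/3}$ along this boundary must contribute $o(\rho^{-5/3})$. Where the boundary is smooth, the cancellation comes from the identity
\begin{equation}\label{k}
K(s^{3/2})=k''(s)\ \mbox{ for } s>0,\qquad k(s)=\tfrac12s^2e^{-s^{3/2}},
\end{equation}
which gives
\begin{equation}\label{moments}
\int_0^\infty K(s^{3/2})\,ds=\int_0^\infty sK(s^{3/2})\,ds=0.
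\end{equation}
In general, however, light rays focus and cross. The boundary then has creases and cusps, possibly infinitely many, near which $V$ has no expansion of the usual form.

We show that in dimension three these singularities do not affect the limit.

\begin{theorem}\label{thm1}
Let $u\in C_c^\infty(M)$ and $\gamma<2/15$. Then, locally uniformly on $M$,
\begin{equation}
B_\rho u=\Box u-\tfrac12Ru+O(\rho^{-\gamma})\quad\mbox{ as }\rho\to+\infty.
\end{equation}
\end{theorem}

\begin{remark}
The limit was computed in \cite[Section 3]{DG}, assuming that it is local and that the support of $u$ is small compared with the radius of curvature. In dimension four, convergence was proved by A.~Belenchia, D.~Benincasa and F.~Dowker \cite{BBD} when the light cone has no caustics in the support of $u$. We know of no published convergence theorem that allows conjugate points.
\end{remark}

We next consider the action. A \emph{temporal function} is a smooth function with timelike gradient which increases towards the future. Such functions exist on $M$, see \cite{BS}.

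\begin{theorem}\label{thm2}
Let $f_-$ and $-f_+$ be temporal functions such that $\Omega=\{f_+\ge0,\ f_-\ge0\}$ is compact. Assume that $df_+$ and $df_-$ are independent on the joint $\mathcal J=\{f_+=f_-=0\}$, and let $\Theta>0$ be the hyperbolic angle between the two faces along $\mathcal J$. Then, for $\gamma<2/15$,
\begin{equation}\label{action}
S_\rho(\Omega)=\frac12\int_\Omega R\,dx+\int_{\mathcal J}\coth\Theta\,ds+O(\rho^{-\gamma}),
\end{equation}
where $ds$ is arc length. In particular, $S_\rho(\Omega)\to\frac12\int_\Omega R\,dx$ if $\mathcal J$ is empty.
\end{theorem}

\begin{remark}
The limit in \eqref{action} is Conjecture $1'$ of F.~Dowker, R.~Liu and D.~Lloyd-Jones \cite{DLL}, who found the factor $\coth\Theta$. Earlier evidence concerns particular flat regions \cite{BDJS, DLL} and expansions to first order in the curvature \cite{Dowker, MW}. Theorem~\ref{thm2} does not cover regions with null faces, and we make no claim in other dimensions.
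\end{remark}

As in \cite{BBD}, we separate a neighbourhood of the diagonal from the rest of the light cone. The main work lies in the following estimate.

\begin{proposition}\label{pro1}
Let $\phi\in C_c^\infty(M\times M)$ vanish near the diagonal, let $T$ be a temporal function, and let $\gamma<9/5$. Then, for $\rho\ge1$,
\begin{equation}\label{far1}
\sup_{x\in M}\Big|\int_M K\big(\rho V(x,y)\big)\phi(x,y)\,dy\Big|\le C\rho^{-\gamma}
\end{equation}
and
\begin{equation}\label{far2}
\int_M\Big|\int_{\{T\ge0\}}K\big(\rho V(x,y)\big)\phi(x,y)\,dy\Big|\,dx\le C\rho^{-\gamma}.
\end{equation}
\end{proposition}

Theorems~\ref{thm1} and \ref{thm2} are deduced from Proposition~\ref{pro1} in Sections~\ref{sect-op} and \ref{sect-action}; note that $9/5-5/3=2/15$. Section~\ref{sect-vol} describes $V$ near a caustic, and Proposition~\ref{pro1} is proved in Section~\ref{sect-cone}. Two further consequences are collected at the end.

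\section{Convergence of the operator}\label{sect-op}

Let $Q(\xi)=\xi_0^2-\xi_1^2-\xi_2^2$ and $\mathcal C=\{\xi=r(-1,\eta);\ r\ge0,\ \eta\in\mR^2,\ |\eta|\le1\}$. A function on $\mathcal C$ is called \emph{polar smooth} if it is smooth in $(r,\eta)$, and in any parameters, up to the boundary. We need two lemmas.

\begin{lemma}\label{lem-flat}
Let $\Phi$ be polar smooth with compact support, and assume that $\Phi=P+O(r^3)$ for a polynomial $P$ of degree at most two. Then
$$
\beta\rho^{2/3}\Big(-P(0)+\rho\int_{\mathcal C}K\Big(\frac{\pi\rho}{12}Q^{3/2}\Big)\Phi\,d\xi\Big)=\Box P+O(\rho^{-1/3}\log\rho).
$$
\end{lemma}

\noindent{\bf Proof.} Put $\ell^3=12/(\pi\rho)$ and $w=1-|\eta|^2$. Let $F(r,w)$ be $\pi$ times the average of $\Phi$ over the direction of $\eta$. Then
$$
F=\pi\Big(P(0)-r\partial_0P(0)+\frac{r^2}2\partial_0^2P+\frac{r^2(1-w)}4(\partial_1^2+\partial_2^2)P\Big)+r^3F_1,
$$
with $F_1$ smooth. By \eqref{k}, the integral over $\mathcal C$ is $\int_0^\infty\int_0^1k''(r^2w/\ell^2)F\,r^2\,dw\,dr$. Two integrations by parts in $w$ turn it into
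$$
\int_0^\infty\Big[\ell^2k'\Big(\frac{r^2}{\ell^2}\Big)F(r,1)-\frac{\ell^4}{r^2}k\Big(\frac{r^2}{\ell^2}\Big)F_w(r,1)+\frac{\ell^4}{r^2}\int_0^1k\Big(\frac{r^2w}{\ell^2}\Big)F_{ww}\,dw\Big]dr.
$$
The last term contributes $O(\ell^6|\log\ell|)$, since $F_{ww}=O(r^3)$. Moreover,
$$
\int_0^\infty s^jk'(s^2)\,ds=\frac{1-j}{12}\,\Gamma\Big(1+\frac j3\Big),\qquad\int_0^\infty k(s^2)\,ds=\frac16\,\Gamma\Big(\frac53\Big).
$$
The integral therefore equals $\frac\pi{12}\ell^3P(0)+\frac\pi{24}\Gamma(5/3)\ell^5\,\Box P+O(\ell^6|\log\ell|)$, as required. \proofend

\begin{lemma}\label{lem-near}
Identify $T_xM$ with $\mR^3$ by a local orthonormal frame. Near $x$, the set $J^-(x)$ has a polar smooth parametrization $y=Y(x,\xi)$, $\xi\in\mathcal C$, such that
$$
V(x,Y)=\frac\pi{12}Q(\xi)^{3/2},\qquad Y=\exp_x\xi+O(r^3),\qquad dy=\big(1+P_x(\xi)+O(r^3)\big)\,d\xi.
$$
The density is polar smooth, and $P_x$ is a quadratic form with $\Box P_x=-R(x)/2$.
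\end{lemma}

\noindent{\bf Proof.} Write $V(x,\exp_x\xi)=\frac\pi{12}Q(\xi)^{3/2}U(x,\xi)$. We first check that $U$ is polar smooth for small $r$.

For $\eta\ne0$, put $\eps^2=1-|\eta|^2$. There are vectors $e_1,e_2,e_3$, depending smoothly on $\eta$, such that $\xi=r(e_1+\eps^2e_2)$ and $Q(\sum q_ie_i)=q_1q_2-q_3^2$. Consider the point with normal coordinates
$$
q=r(q_1e_1+\eps^2q_2e_2+\eps q_3e_3).
$$
By Gauss's lemma, its signed squared time separation from $\exp_x\xi$ agrees with $Q(q-\xi)$ to first order along the line $\mR\xi$. Since $q-q_1\xi$ is divisible by $r\eps$, this separation equals
$$
r^2\eps^2\big[(1-q_1)(1-q_2)-q_3^2+rE\big],
$$
where $E$ is smooth and vanishes to second order on the axis $q_1=q_2$, $q_3=0$. Also $Q(q)=r^2\eps^2(q_1q_2-q_3^2)$. In the variables $q_i$, the causal interval is thus a smooth deformation of a fixed double cone; at the vertex $(1,1,0)$ this follows from the Morse lemma. Hence $U$ is smooth in $\eps$. It is even in $\eps$, as one sees by changing the sign of $q_3$, and so it is smooth in $\eps^2$ by \cite{Whitney}. Near $\eta=0$ the same argument applies without the factors $\eps$.

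The expansion of J.~Myrheim \cite{Myrheim} and of G.~Gibbons and S.~Solodukhin \cite{GS} reads, with our conventions,
$$
U=1+U_2+O(r^3),\qquad U_2=-\frac{R\,Q(\xi)}{160}+\frac{\Ric(\xi,\xi)}{32}.
$$
It holds for $|\eta|<1$, and so for $|\eta|\le1$ by continuity of the Taylor coefficients. Now take $U^{1/3}\xi$ as the new variable. The volume element in normal coordinates is $1-\frac16\Ric(\xi,\xi)+O(r^3)$. Therefore
$$
P_x=-\frac16\Ric(\xi,\xi)-\frac53U_2=\frac{R\,Q(\xi)-21\Ric(\xi,\xi)}{96},
$$
and $\Box P_x=(-6R-42R)/96=-R/2$. \proofend

\noindent{\bf Proof of Theorem~\ref{thm1}.} Let $x$ range over a compact set. Let $\chi(x,y)$ be a smooth cutoff, equal to $1$ near the diagonal and supported close to it. By \eqref{far1}, the function $(1-\chi)u(y)$ contributes $O(\rho^{-\gamma})$ to $B_\rho u(x)$. For the remaining part, use Lemma~\ref{lem-near} and then Lemma~\ref{lem-flat}, with $P$ the Taylor polynomial of $u(\exp_x\xi)(1+P_x(\xi))$. We have $P(0)=u(x)$ and $\Box P=\Box u(x)-\frac12R(x)u(x)$. \proofend

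\section{Convergence of the action}\label{sect-action}

\noindent{\bf Proof of Theorem~\ref{thm2}.} If $y\in J^-(x)$, then $x$ and $y$ both lie in $\Omega$ if and only if $f_+(x)\ge0$ and $f_-(y)\ge0$. Let $\chi$ be as above. By \eqref{far2} with $T=f_-$, the part of the double integral containing $1-\chi$ contributes $O(\rho^{-\gamma})$ to $S_\rho(\Omega)$.

For the other part, take a partition of unity $(\chi_i)$ near $\Omega$, with a frame on the support of each $\chi_i$. Substitute $y=Y(x,\xi)$ and integrate first in $x$. Near the joint, $f_+(x)$ and $f_-(Y(x,\xi))$ can serve as two of the coordinates of $x$; near a face, one of them can. In these coordinates the domain of integration is independent of $\xi$. The result is therefore a polar smooth function of $\xi$. Up to $O(r^3)$, it equals the smooth function
$$
\Psi(\xi)=\sum_i\int\chi_i(x)\,h\big(f_+(x)\big)\,h\big(f_-(\exp_x\xi)\big)\big(1+P_x(\xi)\big)\,dx,\qquad h=\mathbf 1_{[0,\infty)}.
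$$
Since $\Psi(0)=\vol\Omega$, Lemma~\ref{lem-flat} gives $S_\rho(\Omega)=-\Box\Psi(0)+O(\rho^{-\gamma})$.

Replace $h$ by a smooth nondecreasing $h_\delta$ which equals $h$ outside $[0,\delta]$. The same coordinates show that the corresponding functions $\Psi_\delta$ tend to $\Psi$ in $C^2$ near $0$. We have
\begin{align*}
-\Box\Psi_\delta(0)&=-\int h_\delta(f_+)\big(\Box-\tfrac12R\big)h_\delta(f_-)\,dx\\
&=\frac12\int h_\delta(f_+)h_\delta(f_-)R\,dx+\int h_\delta'(f_+)h_\delta'(f_-)\,g(\nabla f_+,\nabla f_-)\,dx.
\end{align*}
Along $\mathcal J$,
$$
g(\nabla f_+,\nabla f_-)=|\nabla f_+||\nabla f_-|\cosh\Theta,\qquad dx=\frac{df_+\,df_-\,ds}{|\nabla f_+||\nabla f_-|\sinh\Theta}.
$$
Letting $\delta\to0$, we obtain \eqref{action}. \proofend

\section{The volume of a thin causal interval}\label{sect-vol}

Fix a temporal function $T$, a point $x_0$, and $y_0\in\partial J^-(x_0)\setminus\{x_0\}$. From now on $x$ and $y$ are close to $x_0$ and $y_0$, and the dependence on $x$ is usually not displayed. The letters $c$ and $C$ stand for positive constants independent of $x$, $y$ and $\rho$. We write $A\approx B$ if $A=\alpha B$ with $c\le\alpha\le C$.

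Choose coordinates $y=(T,p)$, $p\in\mR^2$, with $y_0=(T_0,0)$ and $\partial_T$ timelike. Using an orthonormal frame, label the future null directions by an angle $z\in\mS^1$. We write $|z-z'|$ for the chordal distance. Let $\Sigma$ be a level set of $T$ slightly above $y_0$. Give the coordinates $(r,z)$ to the point where the null geodesic from $(T_0-r,0)$ with direction $z$ meets $\Sigma$. Then $J^+(y)\cap\Sigma$ is a disc bounded by a smooth curve $r=a(y,z)$.

Let $Z$ be the compact set of those $z$ for which $(0,z)\in J^-(x_0)$. For $z\in Z$, the geodesic from $y_0$ with direction $z$ reaches $x_0$ and is achronal. Its interior points are therefore not conjugate to $x_0$, and are joined to $x_0$ by no other causal geodesic, see \cite[Chapters 9 and 10]{BEE}. It follows, by global hyperbolicity, that $\exp_x$ has a smooth inverse near the parts of these geodesics between $\Sigma$ and $x_0$. There, $J^-(x)$ is the image of the past causal cone.

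Near $\{0\}\times Z$, the set $J^-(x)\cap\Sigma$ thus has the form $\{r\ge b(x,z)\}$ with $b$ smooth. Extend $b$ to a small smooth function of all $z$, with $b(x_0,\cdot)>0$ off $Z$. Define $H(p,z)$ by
$$
a\big((H(p,z),p),z\big)=b(z).
$$
Then $a(y,z)-b(z)\approx H(p,z)-T$, and
\begin{equation}\label{lens}
J^+(y)\cap J^-(x)\cap\Sigma=\{b(z)\le r\le a(y,z)\}.
\end{equation}
We call this set the \emph{lens}. It is nonempty exactly when $T\le h(p):=\max_zH(p,z)$.

The surface $T=H(p,z)$ is the past light cone of the point $(b(z),z)$. We have $H_z(p,z)=0$ if and only if the null geodesic from $(H(p,z),p)$ to that point is normal to the curve $r=b$. For $z$ near $Z$, this normal geodesic is a generator of the past cone of $x$. We call it the generator $z$ and parametrize it as $(t,p(t,z))$. Put
$$
G(t,z,z')=t-H\big(p(t,z),z'\big),\qquad\mu(t,z)=-H_{zz}\big(p(t,z),z\big).
$$
The function $G$ vanishes to second order at $z'=z$.

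\begin{lemma}\label{lem-gap}
For $z$ near $Z$ and $t$ near $T_0$, the Jacobian of $(t,z)\mapsto p(t,z)$ is $\mu$ times a smooth nonvanishing function. Moreover, for all $z'$,
\begin{equation}\label{gap}
\partial_tG=\alpha|z'-z|^2+O(|G|)\quad\mbox{ with }\alpha\approx1.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The covector $dT-H_p(p,z')\cdot dp$ is null at $(H(p,z'),p)$. It annihilates the null direction $\omega(p,z')$ pointing to $(b(z'),z')$. Since $\omega(0,z')=z'$, the map $\omega(p,\cdot)$ is a diffeomorphism of $\mS^1$.

Now $\partial_tG$ is the value of this covector on $(1,p_t)$, which is null at $(t,p)$ with direction $\omega(p,z)$. The two base points differ by $G$, and \eqref{gap} follows.

Differentiating $H=t$ and $H_z=0$ along $p(t,z)$ gives
$$
H_p\cdot p_t=1,\qquad H_p\cdot p_z=0,\qquad H_{pz}\cdot p_t=0,\qquad H_{pz}\cdot p_z=\mu.
$$
As $\omega_z\ne0$, we have $H_{pz}\ne0$. So $H_p$ and $H_{pz}$ are independent, and the Jacobian is $\mu/\det(H_p,H_{pz})$. \proofend

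\begin{lemma}\label{lem-circles}
Let $y\ne y'$ be close to $y_0$, and assume that $D=a(y',\cdot)-a(y,\cdot)$ vanishes at two distinct points $\zeta$ and $\bar\zeta$. Then $D$ has opposite signs on the two arcs between them, and
$$
|D(z)|\approx|y'-y|\,|z-\zeta|\,|z-\bar\zeta|.
$$
\end{lemma}

\noindent{\bf Proof.} The covector $d_ya(y_0,z)$ is null and annihilates the direction $z$. Hence, after division by $|y'-y|$ and by a fixed positive function, $D$ becomes $P+E$. Here $P$ is a trigonometric polynomial of degree at most one with $\|P\|_\infty\approx1$, and $E$ is small in $C^2$. By moving a small trigonometric polynomial from $E$ to $P$, we may assume that both vanish at $\zeta$ and $\bar\zeta$. Then $P$ is a multiple of $\sin\frac{z-\zeta}2\sin\frac{z-\bar\zeta}2$, and $|E|\le|P|/2$. \proofend

Fix $p$. We say that $z_0$ is a \emph{peak of size} $(\mu,\theta)$ if $H_z=0$ and $H_{zz}=-\mu<0$ at $z_0$, and
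\begin{equation}\label{peak}
|\partial_z^iH|\le C\mu\theta^{2-i}\quad\mbox{ for }|z-z_0|\le\theta,\ 2\le i\le10.
\end{equation}
Then $-H_{zz}\approx\mu$ for $|z-z_0|\le c\theta$. Assume that the \emph{depth} $\sigma=H(p,z_0)-T$ is positive, and that $\theta$ and $\sigma/(\mu\theta^2)$ are small. The component of the lens over $z_0$ is then called a \emph{cap}. We denote by $W$ the volume of the set of points of $J^+(y)\cap J^-(x)$ which are causally related to a point of the cap. Clearly $W\le V$, with equality if the lens consists of this cap alone.

\begin{lemma}\label{lem-vol}
The following assertions hold.
\begin{enumerate}
\item If $\sigma=h(p)-T>0$, then $V\ge c\,\sigma\,\big|\{z;\ H(p,z)\ge h(p)-\sigma/4\}\big|$.
\item For a cap of depth $\sigma$,
\begin{equation}\label{cap}
W=A_0\,\mu^{-1/2}\sigma^{3/2}\Big(1+A_1\frac{\sigma}{\mu\theta^2}+O\Big(\frac{\sigma^2}{\mu^2\theta^4}\Big)\Big).
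\end{equation}
Here $A_0\approx1$ and $A_1=O(1)$ do not depend on $\sigma$, and $A_0$ is a Lipschitz function of $(p,z_0,\log\mu)$.
\item If the lens is a union of caps, each satisfying $\sqrt{\mu_j\sigma_j}\le\kappa\,\theta_j$, then
$$
V=\big(1+O(\kappa^{3/2})\big)\sum_jW_j.
$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} On $\Sigma$, define $T'$ by $r=a((T',p),z)$, and put $u^+=H-T'$ and $u^-=T'-T$. The lens is $\{u^+\ge0,\ u^-\ge0\}$, and $u^\pm$ and $H_z$ are small on it. We treat the part of the causal interval above $\Sigma$. For the part below, reverse time and exchange $(x,u^+)$ with $(y,u^-)$.

We first find where a null geodesic leaves $J^-(x)$. Describe the geodesic by its starting point $(u^+,z)$ on $\Sigma$ and by the angle $\alpha$ between its direction and the normal to the level curve of $u^+$. The generators of the cone of $x$ are given by $u^+=\alpha=0$. Let $s$ be the time, normalized so that $s=0$ on $\Sigma$ and $s=1$ at $x$. Along a generator, the variations in $\alpha$ and in $z$ are orthogonal Jacobi fields. Since there are no conjugate points, their lengths are $Y_0\approx s$ and $Y_1\approx1-s$.

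By Gauss's lemma, the gradient of $Q\circ\exp_x^{-1}$ along a generator is tangent to it and proportional to the affine distance from $x$. For any variation through null geodesics, the scalar product of the Jacobi field with the tangent is constant. Hence
$$
Q\circ\exp_x^{-1}=u^+Q_1-\alpha^2Q_2,
$$
where $Q_1$ and $Q_2$ are smooth, $Q_2=0$ for $s=0$, and $Q_1\approx1-s$ on the generators. The sections of the future cone of the starting point and of the past cone of $x$ have curvatures which differ by $\dot Y_0/Y_0-\dot Y_1/Y_1$. This is $\approx1/(Y_0Y_1)$, the Wronskian being constant. Thus $Q_2\approx(1-s)Y_0/Y_1\approx s$ on the generators.

Call \emph{rays} the nearby null geodesics normal to the level curves of $u^-$. For a ray, $\alpha$ is $H_z$ times a smooth nonvanishing function. Rescale $s$ by a smooth factor $1+O(u^++|\alpha|)$ so that $Q_1$ vanishes at $s=1$. A point of a ray issued from the lens then lies in $J^-(x)$ if and only if
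\begin{equation}\label{exit}
s\le1\quad\mbox{ and }\quad(1-s)u^+\ge s\,e\,H_z^2,
\end{equation}
where $e\approx1$ is a smooth function of all the variables.

We prove the first assertion. Since $H\le h$, we have $H_z^2\le C\sigma$ wherever $H\ge h-\sigma/4$. By \eqref{exit}, the rays with such $z$ and with $\sigma/4\le u^+\le\sigma/2$ stay in the causal interval for $s\le c$. In this range the rays form a smooth foliation, and the lower bound follows.

We next prove the second assertion. Let $q$ lie in the future of the cap and in the interior of $J^-(x)$. Maximize $u^-$ over the points of the cap which lie in $J^-(q)$. At a maximum point we have $u^+>0$, so the first variation shows that $q$ lies on the ray through that point.

This ray is unique. Indeed, in a time slice, the derivative of the rays with respect to $z$ at fixed $u^-$ is orthogonal to the ray. Its length is
\begin{equation}\label{jacobi}
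Y_1-e'H_{zz}Y_0+O(u^++|H_z|)\approx1-s+\mu,
\end{equation}
where $e'\approx1$; we used that $u^++|H_z|\le C\mu\theta$. The derivative with respect to $u^-$ is bounded, and its scalar product with the ray is bounded away from zero. The rays are $O(\theta)$-close to each other, and the cap is convex in the coordinates $(u^-,z)$. So the differential, averaged over any segment of the cap, is invertible. This gives injectivity, and shows that the Jacobian of $(u^+,z,s)\mapsto q$ is $\approx1-s+\mu$.

We must integrate this smooth Jacobian over the set defined by \eqref{exit} and $u^+\le H-T$. For fixed $s$, put
$$
\Lambda=1+\frac{\mu s}{1-s},\qquad\eps^2=\frac\sigma{\mu\theta^2},\qquad z=z_0+\theta\eps\Lambda^{-1/2}\zeta,\qquad u^+=\sigma w.
$$
The domain becomes
$$
(1-\Lambda^{-1})\,eE_2\,\zeta^2\le w\le1-\Lambda^{-1}E_1\zeta^2.
$$
Here $E_1$ and $E_2$ are functions of $\eps\Lambda^{-1/2}\zeta$, with $E_1(0)=1/2$ and $E_2(0)=1$. They are bounded in $C^8$, by \eqref{peak}. The domain is bounded, and its two sides meet transversally, uniformly in $s$, $\mu$ and $\theta$.

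The integral for fixed $s$ is therefore $\mu^{-1/2}\sigma^{3/2}\Lambda^{-1/2}$ times a function of $\eps$ which is bounded in $C^4$. This function is even, by the symmetry $(\eps,\zeta)\mapsto(-\eps,-\zeta)$. Its value at $0$ is a smooth function of $(p,z_0,s,\Lambda^{-1})$, comparable to $1-s+\mu$. Integration in $s$ gives \eqref{cap}. Since $\Lambda^{-1/2}(1-s+\mu)\le C\sqrt{1-s}$, we also see that the range $1-s\le\kappa$ contributes at most $C\kappa^{3/2}W$.

We finally prove the third assertion. A ray from the $j$-th cap stays within $C\sqrt{\mu_j\sigma_j}\le C\kappa\theta_j$ of the generator with the same $z$. The generators $z$ and $z'$ are at distance at least $c(1-s)|z-z'|$. Two different caps $i$ and $j$ are at distance at least $c\max(\theta_i,\theta_j)$. So rays from different caps can meet only where $1-s\le C\kappa$, and the preceding bound applies. \proofend

\section{Cancellation along the light cone}\label{sect-cone}

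\noindent{\bf Proof of Proposition~\ref{pro1}.} By a partition of unity, we may assume that $\phi$ is supported near a point $(x_0,y_0)$ with $x_0\ne y_0$. Unless $y_0\in\partial J^-(x_0)$, the integrand vanishes or is exponentially small. We may thus use the notation of Section~\ref{sect-vol}.

Fix a small $\eps>0$ and an integer $n\ge10$ with $(n-1)\eps\ge2$. Take $\rho$ large, and put
$$
v=1/\rho,\qquad L=\rho^{\eps}.
$$
We write $A\lesssim B$ if $A\le CL^{N}B$, where $N$ is an absolute constant and $C$ may depend on $\eps$. It suffices to bound the left sides of \eqref{far1} and \eqref{far2} by $\lesssim v^{9/5}$. Terms of order $v^{10}$ are called negligible.

\medskip\noindent\emph{Step 1: Generators and their sizes.}
Fix a small $\delta>0$ and a small neighbourhood $\mathcal N$ of $Z$. Take the support of $\phi$ so small that, near it, $|h(p)-T_0|<\delta/2$ and all maximizers of $H(p,\cdot)$ lie in $\mathcal N$.

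For $z\in\mathcal N$, let $t_c$ be the least $t\in[T_0-\delta,T_0+\delta]$ with $G(t,z,\cdot)\ge0$; discard $z$ if there is none. We call $(t_c,p_c)$, where $p_c=p(t_c,z)$, the \emph{cut point} of $z$. For $\tau=t-t_c\ge0$, \eqref{gap} gives
\begin{equation}\label{gap2}
G(t,z,z')\approx G(t_c,z,z')+\tau|z'-z|^2,\qquad\mu(t,z)\approx\mu(t_c,z)+\tau.
\end{equation}
In particular, $z$ is the only maximizer when $\tau>0$. Substituting $y=(t-\sigma,p(t,z))$ and using Lemma~\ref{lem-gap}, we obtain
$$
\int K(\rho V)\phi\,dy=\int I(z)\,dz,\qquad I(z)=\int_{\tau>0}\int_{\sigma>0}K(\rho V)\,\psi\,\mu\,d\sigma\,d\tau,
$$
where $\psi$ is smooth with uniformly bounded derivatives.

For $\lambda>0$, let $\theta(\lambda)$ be the largest $\theta\le1/L$ such that
\begin{equation}\label{size}
|\partial_z^iH(p_c,z)|\,\theta^{i-2}\le\lambda\quad\mbox{ for }3\le i\le n.
\end{equation}
Let $\lambda$ be the least number $\ge\mu(t_c,z)$ with $\lambda\,\theta(\lambda)^3\ge L^3v$, and let $\theta=\theta(\lambda)$. We call $(\lambda,\theta)$ the \emph{size} of $z$. We say that $z$ is \emph{regular} if $\lambda=\mu(t_c,z)$. By Taylor's formula, it is then a peak of this size at $p_c$. Otherwise $z$ is \emph{degenerate}, and $\lambda\theta^3=L^3v$.

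At a global maximum of $H(p,\cdot)$ we have
\begin{equation}\label{third}
H_{zzz}^2\le C|H_{zz}|.
\end{equation}
Hence $\theta=1/L$ or $\lambda\le C\theta^2$. With $\sigma_*=L\lambda^{1/3}v^{2/3}$, it follows that
\begin{equation}\label{num}
v\le\lambda\le CL^2\theta^2,\qquad\theta\ge v^{1/5},\qquad\sigma_*\le\frac{\lambda\theta^2}L,\qquad\frac{\sigma_*}\theta\le L^2v^{3/5},
\end{equation}
and that
\begin{equation}\label{deg}
\lambda\theta\le L^3v^{3/5}\quad\mbox{ if $z$ is degenerate.}
\end{equation}
Choose $c_0$ so that $-H_{zz}\approx\mu$ within $4c_0\theta$ of a peak of size $(\mu,\theta)$, and then choose a large constant $C_0$. Put $\tau_*=C_0\sigma_*/(c_0\theta)^2$ if $z$ is regular, and $\tau_*=\lambda$ if it is degenerate. In both cases $\tau_*\le\lambda$. Let $I_c(z)$ be the part of $I(z)$ where $\tau\le\tau_*$.

Let $\mathcal R$ be the set of regular $z$ for which $\psi$ does not vanish identically on $\{\tau\le\tau_*\}$. For $z\in\mathcal R$ we have $t_c>T_0-\delta$. By the minimality of $t_c$, the function $H(p_c,\cdot)$ then has maximizers other than $z$, which we call the \emph{partners} of $z$. By \eqref{gap2}, they have the same cut point as $z$. Let $m(z)$ be the infimum of $\lambda\theta$ over $z$ and its partners.

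If $m(z)>L^3v^{3/5}$, all these maximizers are regular, by \eqref{deg}. List them as $z_1=z,z_2,\dots$, with sizes $(\lambda_j,\theta_j)$. The arcs $\mathcal A_j=\{|z'-z_j|\le c_0\theta_j\}$ are disjoint. We call such a $z$ \emph{exceptional} if $G(t_c,z,z^\sharp)\le C_0\sigma_*$ for some $z^\sharp\notin\bigcup_j\mathcal A_j$.

There are $O(\log^2\rho)$ dyadic classes of sizes. We claim that
\begin{equation}\label{claim1}
\mbox{the generators in the class of $(\lambda,\theta)$ are covered by $\lesssim1$ arcs of length $\theta$,}
\end{equation}
\begin{equation}\label{claim2}
\int_{\{z\in\mathcal R;\ m(z)\le m\}}\lambda\,dz\lesssim m\quad\mbox{ for all }m>0,
\end{equation}
and
\begin{equation}\label{claim3}
\int_{\{z\ \mathrm{exceptional}\}}\frac{\lambda\sigma_*^2}{\theta^2}\,dz\lesssim v^{9/5}.
\end{equation}
The proofs are postponed to Step 4.

\medskip\noindent\emph{Step 2: Away from the cut point.}
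Put
$$
\lambda_\tau=\lambda+\tau,\qquad\theta_\tau=\min(\theta+\sqrt\tau,1/L),\qquad\sigma_\tau=L\lambda_\tau^{1/3}v^{2/3},\qquad\omega_\tau=\lambda_\tau\theta_\tau^2.
$$
Then $\sigma_\tau\le\omega_\tau/L$. At $(p(t,z),z)$ we have $|\partial_z^iH|\,\theta_\tau^{i-2}\le C\lambda_\tau$ for $2\le i\le n$. This follows from \eqref{size} if $\sqrt\tau\le\theta$, and from \eqref{third} otherwise. The first assertion of Lemma~\ref{lem-vol} gives $V\ge cL^{3/2}v$ at $\sigma=\sigma_\tau$. Since $V$ increases with $\sigma$, the range $\sigma\ge\sigma_\tau$ is negligible. In particular,
\begin{equation}\label{trivial}
|I_c(z)|\le C\lambda\sigma_*\tau_*.
\end{equation}

Let $\tau\ge\tau_*$. Then $\mu\approx\lambda_\tau$, and $z$ is a peak of size $(\mu,\theta_\tau)$. By \eqref{gap2}, we have $G>\sigma_\tau$ for $|z'-z|\ge c_0\theta_\tau$. So the lens is a single cap for $\sigma\le\sigma_\tau$. With $X=\rho A_0\mu^{-1/2}\sigma^{3/2}$, formula \eqref{cap} gives
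$$
K(\rho V)\psi=(\psi_0+\psi_1\sigma)K(X)+\psi_2\,\sigma XK'(X)+O(\sigma^2/\omega_\tau^2),
$$
where the $\psi_i$ do not depend on $\sigma$. By \eqref{moments} and an integration by parts, the explicit terms have integral zero over $\sigma>0$. Their tails are negligible. Hence
\begin{equation}\label{away}
|I(z)-I_c(z)|\lesssim\int\frac{\lambda_\tau\sigma_\tau^3}{\omega_\tau^2}\,d\tau\lesssim v^2\int_0^{2\delta}\frac{d\tau}{\theta_\tau^4}\lesssim\frac{v^2}{\theta^2}.
\end{equation}
If $z$ is degenerate, then also
\begin{equation}\label{deg2}
\lambda\sigma_*\tau_*\lesssim v^{2/3}\lambda^{4/3}\lambda\lesssim v^{2/3}\Big(\frac v{\theta^3}\Big)^{4/3}\theta^2=\frac{v^2}{\theta^2}.
\end{equation}
By \eqref{claim1} and \eqref{num}, we have $\int v^2\theta^{-2}\,dz\lesssim v^{9/5}$. For \eqref{far1}, it thus remains to estimate $I_c$ on $\mathcal R$.

\medskip\noindent\emph{Step 3: Near the cut point.}
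Let $z\in\mathcal R$ satisfy $m(z)>L^3v^{3/5}$, and assume that it is not exceptional. We show that
\begin{equation}\label{corner}
|I_c(z)|\le C\eta\,\lambda\sigma_*\tau_*,\qquad\mbox{ where }\ \eta=\frac{L^2v^{3/5}}{m(z)}+L^3v^{1/2}\le\frac2L.
\end{equation}
Let $\tau\le\tau_*$. Note that $\tau_*\le C\eta\lambda$, by \eqref{num}. We can write
\begin{equation}\label{pert}
G(t,z,z')=G(t_c,z,z')+\tau|z'-z|^2F(\tau,z'),
\end{equation}
with $F$ smooth. Put $d_j=|z_j-z|$ and $\nu_j=d_j^2F(0,z_j)$. Then $\nu_1=0$. For $j\ge2$ we have $d_j\ge c_0\max(\theta,\theta_j)$, and $\nu_j\approx d_j^2$ by \eqref{gap}.

Since $z$ is not exceptional, \eqref{gap2} gives $G>2\sigma_*$ off $\bigcup_j\mathcal A_j$. If $\tau d_j^2>C_0\sigma_*$, then $G>2\sigma_*$ on $\mathcal A_j$ too, and $\nu_j\tau>2\sigma_*$. Such an index $j$ plays no role for $\sigma\le2\sigma_*$.

Consider $j\ge2$ with $\tau d_j^2\le C_0\sigma_*$. By \eqref{num},
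$$
\tau d_j\le C\sigma_*/\theta\le C\eta\lambda_j\theta_j,\qquad\mbox{ and so }\quad\tau\le C\eta\lambda_j.
$$
On $\mathcal A_j$, the last term of \eqref{pert} has first derivative $O(\tau d_j)$ and higher derivatives $O(\tau)$. The peak at $z_j$ therefore persists. It moves by $O(\eta\theta_j)$, and its second derivative changes by a factor $1+O(\eta)$. The minimum of $G$ on $\mathcal A_j$ is
$$
G_j=\nu_j\tau+O(\tau^2d_j^2+\tau d_j\,\eta\theta_j)=\nu_j\tau+O(\eta\sigma_*).
$$
The same statements hold for $j=1$, with $G_1=0$.

Let $c_j$ be the value of $A_0\mu^{-1/2}$ for the peak $z_j$ at $\tau=0$, and define
$$
V_0(\sigma,\tau)=\sum_jc_j(\sigma-\nu_j\tau)_+^{3/2}.
$$
For $0<w\le Lv$, let $\sigma(w)$ and $\sigma_0(w)$ be the solutions of $V=w$ and $V_0=w$. At $\sigma=\sigma(w)$, the $j$-th cap has depth at most $L\lambda_j^{1/3}v^{2/3}$, since at that depth $W_j\approx L^{3/2}v>w$. In particular $\sigma\le\sigma_*$, and the depth is at most $\eta\lambda_j\theta_j^2$. We apply the last two assertions of Lemma~\ref{lem-vol}, with $\kappa=CL\sqrt{\sigma_*}$. Since $\kappa^{3/2}\le L^3v^{1/2}$, we obtain
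$$
w=\big(1+O(\eta)\big)\sum_jc_j\big(\sigma(w)-G_j\big)_+^{3/2}.
$$
Comparing term by term, we get $V_0(\sigma(w)-C\eta\sigma_*,\tau)\le w\le V_0(\sigma(w)+C\eta\sigma_*,\tau)$. Thus
$$
|\sigma(w)-\sigma_0(w)|\le C\eta\sigma_*.
$$
Up to a negligible term, $\int K(\rho V)\,d\sigma=-\int_0^LK'(s)\,\sigma(vs)\,ds$, and likewise for $V_0$. Moreover $\psi\mu=\lambda(\psi_0+O(\eta))$ for $\sigma\le2\sigma_*$, where $\psi_0$ is the value of $\psi$ at $\sigma=\tau=0$. Consequently,
$$
I_c(z)=\lambda\psi_0\int_0^{\tau_*}\int_0^\infty K(\rho V_0)\,d\sigma\,d\tau+O(\eta\lambda\sigma_*\tau_*).
$$

By \eqref{moments}, we may subtract $K(\rho c_1\sigma^{3/2})$ from the integrand. The difference vanishes unless $\sigma\ge\nu\tau$, where $\nu=\min_{j\ge2}\nu_j$. Since $\nu\tau_*\ge\sigma_*$, extending the integral to all $\tau>0$ makes a negligible change. After the substitution $\tau=s\sigma$, it becomes
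$$
\int_0^{1/\nu}\int_0^\infty\Big[K\big(\rho V_0(1,s)\sigma^{3/2}\big)-K\big(\rho c_1\sigma^{3/2}\big)\Big]\sigma\,d\sigma\,ds.
$$
This vanishes by \eqref{moments}, and \eqref{corner} follows.

For the other $z\in\mathcal R$ we use \eqref{trivial}. Together with \eqref{claim3}, this gives
$$
\int_{\mathcal R}|I_c|\,dz\lesssim v^{9/5}+\int_{\mathcal R}\frac{\lambda\sigma_*^2}{\theta^2}\Big[\min\Big(1,\frac{v^{3/5}}{m(z)}\Big)+v^{1/2}\Big]dz.
$$
We have $\sigma_*^2/\theta^2\lesssim v^{6/5}$. So the first term in the bracket contributes $\lesssim v^{6/5+3/5}$, by \eqref{claim2} and a dyadic sum. We also have $\lambda\sigma_*^2/\theta^2\lesssim v^{4/3}$, so the second contributes $\lesssim v^{11/6}\le v^{9/5}$. This proves \eqref{far1}, subject to the three claims.

\medskip\noindent\emph{Step 4: Proof of the claims.}
We start with \eqref{claim1}, which is obvious if $\theta\ge L^{-2}$. Let $z$ have size $(\lambda,\theta)$ with $\theta<1/L$. Equality then holds in \eqref{size} for some $i$. In addition,
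\begin{equation}\label{higher}
\max_{4\le i\le n}|\partial_z^iH(p_c,z)|\,\theta^{i-2}\ge c\lambda.
\end{equation}
Otherwise we would have $|H_{zzz}|\theta=\lambda$. Taylor's formula would give, for one choice of sign,
$$
H(p_c,z\pm6\theta)-H(p_c,z)\ge(36-18-1)\lambda\theta^2>0,
$$
although $z$ is a maximizer.

By \eqref{gap}, $\partial_t\mu\approx1$ wherever $\mu$ is small. Since $\lambda\le C\theta^2$, the generator has a conjugate point $p^*(z)$ within $C\lambda$ of $p_c$, at which $H_z=H_{zz}=0$. There $H_{pz}$ and $H_{pzz}$ are independent, so $p^*$ is smooth on an arc of fixed length around $z$.

Put $f(z)=H_{zzz}(p^*(z),z)$. Differentiating the two equations shows that $dp^*/dz$ is $f$ times a smooth vector. By induction,
$$
f^{(j)}=\partial_z^{3+j}H(p^*,z)+O\big(\max_{i<j}|f^{(i)}|\big).
$$
Hence $\theta^jf^{(j)}(z)=\theta^j\partial_z^{3+j}H(p_c,z)+O(\lambda)$ for $j\le n-3$. By \eqref{size} and \eqref{higher},
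\begin{equation}\label{roots}
|f(z)|\le C\lambda/\theta,\qquad\max_{1\le j\le n-3}\theta^j|f^{(j)}(z)|\ge c\lambda/\theta.
\end{equation}

We now use polynomial approximation, in the manner of Y.~Yomdin \cite{Yomdin}. Divide $\mS^1$ into arcs of length about $1/L$. On each arc that meets the class, replace $f$ by a Taylor polynomial of degree $n$. Since $L^{-n}\le v^2$, the inequalities \eqref{roots} persist. They force $z$ to lie within $C\theta$ of one of the at most $n$ complex roots of this polynomial. This proves \eqref{claim1}.

We next prove \eqref{claim2} and \eqref{claim3}. Choose a partner $\bar z$ for each $z\in\mathcal R$. By \eqref{claim1}, we can divide $\mathcal R$ into $\lesssim1$ sets $E$ of the following kind. The points of $E$ lie in one dyadic class $(\lambda,\theta)$ and in one arc of length $c'\theta$. Their partners lie in one class $(\bar\lambda,\bar\theta)$ and in one arc of length $c'\bar\theta$. Here $c'$ is a constant as small as we wish.

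The distance $d=|z-\bar z|$ is at least $c\theta$, because $z$ is regular. For the same reason $d\ge c\bar\theta$ if $\bar z$ is regular. If $\bar z$ is degenerate and $d\le\bar\theta$, then $\lambda\le C\bar\lambda$ and $\lambda\theta^3\ge\bar\lambda\bar\theta^3$, so that $d\ge c\bar\theta$ again. Thus $d$ is constant on $E$ up to a factor $2$.

Let $z\ne z'$ belong to $E$, with cut points $y$ and $y'$. Put $D=a(y',\cdot)-a(y,\cdot)$. The function $a(y,\cdot)-b\approx-G(t_c,z,\cdot)$ is nonpositive and vanishes at $z$ and $\bar z$. The same holds for $y'$, $z'$ and $\bar z'$. Hence $D$ has a zero $\zeta$ between $z$ and $z'$, and a zero $\bar\zeta$ between $\bar z$ and $\bar z'$. Since $D(z')\ge c\lambda|z-z'|^2$, Lemma~\ref{lem-circles} gives
\begin{equation}\label{two}
\lambda|z-z'|\le C\,d\,|y-y'|.
\end{equation}
At distance $c\bar\theta$ from $\bar\zeta$ we have $|D|\le C\bar\lambda\bar\theta^2$. Lemma~\ref{lem-circles} then gives $d\,|y-y'|\le C\bar\lambda\bar\theta$. Therefore
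$$
\lambda\operatorname{diam}E\le C\min(\lambda\theta,\bar\lambda\bar\theta).
$$
Choosing partners which minimize $\bar\lambda\bar\theta$ up to a factor $2$, we obtain \eqref{claim2}.

Now keep only the exceptional points of $E$. Divide them into two sets, according to which of the two arcs between $z$ and $\bar z$ contains $z^\sharp$. Let $z$ and $z'$ be in the same set. Exchanging them if necessary, we may assume that $D(z^\sharp)>0$. Then
$$
D(z^\sharp)\le b(z^\sharp)-a(y,z^\sharp)\le C\sigma_*.
$$
On the other hand, $|z^\sharp-\zeta||z^\sharp-\bar\zeta|\ge c\,d\min(\theta,\bar\theta)\ge c\,d\,v^{1/5}$. By Lemma~\ref{lem-circles} and \eqref{two}, we get $\lambda|z-z'|\le C\sigma_*v^{-1/5}$. Since $\sigma_*^3/\theta^2\lesssim v^2$, claim \eqref{claim3} follows.

\medskip\noindent\emph{Step 5: The sharp cutoff.}
For \eqref{far2}, we may assume that $T_0=0$. The integral $I(z)$ is now restricted to $\sigma\le t$. Note that $\sigma_\tau\le CL^{-2}\max(\tau,\tau_*)$. We distinguish three cases.

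If $t_c>\tau_*$, then $\sigma_\tau\le t$ throughout, and the restriction has a negligible effect.

If $t_c<-\tau_*$, only the range treated in Step 2 occurs. Put $\bar\tau=-t_c$ and $\bar\sigma=\sigma_{\bar\tau}$. The restriction matters only for $0\le t\le2\bar\sigma$. There we freeze $\psi\mu$ and $A_0\mu^{-1/2}$ at $t=\sigma=0$, and keep only the main term of \eqref{cap}. The error is $\lesssim\lambda_{\bar\tau}\bar\sigma^3/\omega_{\bar\tau}\lesssim v^2$. What remains is a multiple of $\int_0^{2\bar\sigma}(2\bar\sigma-\sigma)K(X)\,d\sigma$, which is negligible by \eqref{moments}.

If $|t_c|\le\tau_*$, the restriction matters only for $\tau\le3\tau_*$. We bound this part by $C\lambda\sigma_*\tau_*$. For degenerate $z$ this suffices, by \eqref{deg2}. For regular $z$ we use the estimate
\begin{equation}\label{level}
\vol\{x;\ |t_c(x,z)|\le s\}\le Cs\quad\mbox{ for small }s>0\mbox{ and all }z\in\mathcal N.
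\end{equation}
It shows that each dyadic class contributes $\lesssim\lambda\sigma_*\tau_*^2\lesssim v^2\lambda^2/\theta^4\lesssim v^2$ to \eqref{far2}.

To prove \eqref{level}, move $x$ to the future along the generator $z$. This leaves $p(t,z)$ unchanged. For $z'$ near $Z$, the covector $d_xb(x,z')$ is null and annihilates the generator $z'$. The directions of the generators $z$ and $z'$ at $x$ differ by $\approx|z-z'|$. So $G(t,z,z')/|z'-z|^2$ decreases at a rate at least $c$, while it is Lipschitz in $t$. When $|t_c|\le s$, its infimum over $z'$ at $t=t_c$ is zero and is approached near $Z$. Hence $t_c$ increases at a rate at least $c$ along this motion. Fubini's theorem gives \eqref{level}, and with it \eqref{far2}. \proofend

\section{Miscellaneous consequences}

\subsection{On the number of links}

Two points $y\in J^-(x)$ of the Poisson process form a \emph{link} if no other point lies causally between them. The expected sum of $\phi(x,y)$ over all links is $\rho^2X(\rho)$, where
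$$
X(\rho)=\int_M\int_{J^-(x)}e^{-\rho V(x,y)}\phi(x,y)\,dy\,dx.
$$

\begin{proposition}
Let $\phi$ be as in Proposition~\ref{pro1} and let $4/3<\gamma<9/5$. There are constants $X_1$ and $X_2$ such that
$$
X(\rho)=X_1\rho^{-2/3}+X_2\rho^{-4/3}+O(\rho^{-\gamma}).
$$
\end{proposition}

\noindent{\bf Proof.} By \eqref{far1},
$$
\frac98\Big(\rho\partial_\rho+\frac23\Big)\Big(\rho\partial_\rho+\frac43\Big)X=\int_M\int_MK(\rho V)\phi\,dy\,dx=O(\rho^{-\gamma}).
$$
Integrating this Euler equation gives the expansion. \proofend

\subsection{The smeared operator and action}

To reduce fluctuations, one often smears the discrete operator over a length $\ell_k\ge\rho^{-1/3}$, see \cite{Sorkin} and \cite[Section 2]{DG}. By \cite[formula (27)]{DG}, the mean of the smeared operator is $B_{\rho'}$ with $\rho'=\ell_k^{-3}$, and the mean smeared action is accordingly $S_{\rho'}$. Theorems~\ref{thm1} and \ref{thm2} therefore hold for them as $\ell_k\to0$, with an error $O(\ell_k^{\gamma})$ for every $\gamma<2/5$.

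\end{document}
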